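\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\title[Singular limits for lattice Lane--Emden equations]{Singular limits of positive solutions to Lane--Emden equations on lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all singular limits of positive solutions of $-\Delta u=u^{q-1}$ on the lattice graph $\Z^d$, $d\ge3$, for every $q>q_d$, where $q_d$ is smaller than the Sobolev exponent $2^*$. The limits are exactly the nonnegative supersolutions, $-\Delta v\ge v^{q-1}$ in $\R^d$. In particular, the lattice equation has infinitely many positive solutions of finite energy, and their energies are unbounded. For $q=2^*$ we also construct positive solutions whose rescalings converge locally uniformly, at rate $\eps^2$, to the Aubin--Talenti bubble. This proves a conjecture of He and Ji in the local topology; in the energy norm it is known to fail. The main ingredient is a proof, valid in every dimension, that extremals of the discrete Sobolev inequality are pinned to the lattice.
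\end{abstract}

\maketitle

\section{Introduction}

After a change of scale, the graph Laplacian of $\Z^d$ is the usual finite difference approximation of the Laplacian of $\R^d$. One therefore expects solutions of a semilinear lattice equation to approach solutions of the same equation on $\R^d$ as the edge length tends to zero. For ground states of subcritical Schr\"odinger equations, this was proved by Dovetta \cite{Do} on metric grids and by He and Ji \cite{HJ} on lattice graphs. Here we study the singular limit of the Lane--Emden equation
\begin{equation}\label{LE}
-\Delta u=u^{q-1}\quad\text{in }\Z^d,\qquad d\ge3 .
\end{equation}

Let $2^*=2d/(d-2)$. In $\R^d$ the equation has no positive solution for $2<q<2^*$ \cite{GS}. For $q=2^*$ its positive solutions are, up to translation and scaling, the bubble \cite{CGS}
\[
B(y)=\Bigl(1+\frac{|y|^2}{d(d-2)}\Bigr)^{-(d-2)/2}.
\]
On the lattice there is no positive solution for $2<q\le2+\frac2{d-2}$ \cite{GHS}. Hua and Li \cite{HL} obtained one for $q>2^*$, as an extremal of the discrete Sobolev inequality, and He and Ji \cite[Theorem 1.8]{HJ} did so for $q=2^*$. Garay and Novoa \cite{GN} then proved existence for $q$ slightly below $2^*$ and nonexistence for $q$ slightly above $2+\frac2{d-2}$. Guan \cite{Gu} made the nonexistence range explicit.

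The critical extremals have less energy than the bubble and do not converge to it. He and Ji \cite[Remark 6.3]{HJ} made a conjecture which amounts to a positive answer to the following question.
\begin{itemize}
\item[$(Q)$] \textbf{For $q=2^*$, does \eqref{LE} have solutions of higher energy that possess a singular limit in $\R^d$?}
\end{itemize}
Ji and Sheng \cite[Remark 1.3 and Proposition A.1]{JS} showed that rescaled solutions never converge to a bubble strongly in $D^{1,2}(\R^d)$. We show that the answer to $(Q)$ is positive for local convergence, and we find all the limits.

\subsection{The functional setting}
We write $p=q-1$, $\jp x=1+|x|$ and $t_+=\max(t,0)$. For $u:\Z^d\to\R$ let
\[
\Delta u(x)=\sum_{x'\sim x}(u(x')-u(x)),\qquad
\|\nabla u\|_2^2=\sum_{\text{edges }\{x,x'\}}(u(x')-u(x))^2 .
\]
The completion of the finitely supported functions in this norm is $D^{1,2}=\{u\in\ell^{2^*}:\|\nabla u\|_2<\infty\}$. For $q\ge2^*$ the infimum $S_q=\inf\|\nabla u\|_2^2/\|u\|_q^2$ over $D^{1,2}\setminus\{0\}$ is attained \cite{HL,HJ}. An \emph{extremal} is a positive minimizer $U$, normalized to solve \eqref{LE}. Thus $\|\nabla U\|_2^2=\|U\|_q^q=S_q^{q/(q-2)}$.

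Let $G$ be the Green function of $-\Delta$ on $\Z^d$. Let $G_0$ denote both the Newtonian kernel of $\R^d$ and convolution with it. By \cite[Theorem 4.3.1]{LL}, $G(x)=G_0(x)+O(|x|^{-d})$. We use the spaces
\[
Y=\{u:\Z^d\to\R:\ \jp x^{d-2}u\in\ell^\infty\},\qquad
X=\{\psi:\R^d\to\R:\ \jp y^{d-2}\psi\in L^\infty\}
\]
with their weighted supremum norms. The \emph{$\eps$-cell} of $x\in\Z^d$ is $\eps(x+[-\frac12,\frac12)^d)$. The rescaling $R_\eps u$ is the function on $\R^d$ equal to $\eps^{-2/(p-1)}u(x)$ on the $\eps$-cell of $x$. A \emph{supersolution} is a function $0\le v\in L^p_{\rm loc}(\R^d)$ with $-\Delta v\ge v^p$ in distributions.

\subsection{Main results}

\begin{theorem}\label{th1}
For every $d\ge3$ there is $q_d\in(2+\frac2{d-2},2^*)$ such that, for all $q>q_d$ and $v\in L^1_{\rm loc}(\R^d)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $v$ is a supersolution.
\item[(b)] There are $\eps_n\to0$ and positive solutions $u_n$ of \eqref{LE} with $R_{\eps_n}u_n\to v$ in $L^1_{\rm loc}$.
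\item[(c)] For all small $\eps>0$ there are positive solutions $u_\eps\in D^{1,2}$ of \eqref{LE} such that, as $\eps\to0$,
\[
\|\nabla u_\eps\|_2\to\infty\qquad\text{and}\qquad R_\eps u_\eps\to v\ \text{ in }L^s_{\rm loc}(\R^d)\text{ for every }1\le s<p .
\]
\end{enumerate}
\end{theorem}

So the singular limit of the equation is the inequality. In particular, \eqref{LE} has infinitely many geometrically distinct positive solutions of finite energy, in all the cases treated in \cite{HL,HJ} and also below $2^*$. The condition $s<p$ is sharp, since a limit in $L^p_{\rm loc}$ solves the equation. Some restriction on $q$ is also necessary: for $q$ slightly above $2+\frac2{d-2}$ there are positive supersolutions but no positive lattice solutions.

For the bubble we obtain a much stronger convergence.

\begin{theorem}\label{th2}
Let $d\ge3$ and $q=2^*$. There are $\eps_n\to0$ and positive solutions $u_n\in D^{1,2}$ of \eqref{LE} such that
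\[
\bigl|\eps_n^{-(d-2)/2}u_n(x)-B(\eps_nx)\bigr|\le C\eps_n^2\qquad\text{whenever }|\eps_nx|\le\eps_n^{-2/(d-2)} .
\]
\end{theorem}

Consequently the rescaled piecewise affine extensions converge to $B$ in $W^{1,\infty}_{\rm loc}(\R^d)$, and hence in $H^1_{\rm loc}(\R^d)$. By \cite{JS}, this cannot be improved to convergence in $D^{1,2}(\R^d)$.

Both theorems rest on the fact that extremals cannot slide along the lattice.

\begin{theorem}\label{th3}
Let $d\ge3$ and $q\ge2^*$.
\begin{enumerate}
\item[(i)] No extremal satisfies $\sum_{x_i\le k}U^q=\frac12\|U\|_q^q$ for some $1\le i\le d$ and $k\in\Z$. Hence the measure $U^q$ has a unique coordinatewise median in $\Z^d$, which is locally constant in $U$ for the $\ell^q$ norm.
\item[(ii)] The set $\K_0$ of extremals with median $0$ is a nonempty compact subset of $Y$.
\end{enumerate}
\end{theorem}

Seen from far away, an extremal is a point charge. We glue a large number of extremals, whose charges average to the measure $-\Delta v-v^p$. Pinning keeps them in place despite their mutual attraction. Extremals are not known to be unique or nondegenerate, so we glue variationally and use the background $v$ to select their charges.

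Variational gluing without nondegeneracy goes back to S\'er\'e \cite{Se} and to Coti Zelati and Rabinowitz \cite{CR}. Estimates uniform in the number of bumps appear in \cite{LWX}, and the averaging is in the spirit of Cioranescu and Murat \cite{CM}. The discretization error of the bubble was computed in \cite{GN}, where it is balanced by lowering the exponent. In Theorem \ref{th2} it is balanced by the field of distant extremals.

\subsection{Organization of the paper}
Section \ref{s2} proves Theorem \ref{th3}. Section \ref{s3} prepares the two ingredients of the gluing. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} lists what remains open.

\section{Proof of Theorem \ref{th3}}\label{s2}

The first lemma says that a slowly varying function is not close to optimal in the Sobolev inequality.

\begin{lemma}\label{rough}
There is $\eta=\eta(d)>0$ with the following property. Let $0\le u\in D^{1,2}$, $\|u\|_{2^*}=1$ and $w=u^{2^*/2}$. If $\|\nabla w\|_2^2\le\frac{d^2}{2(d+1)}$, then $\|\nabla u\|_2^2\ge S_{2^*}+\eta$.
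\end{lemma}

\begin{proof}
Write the Euclidean Sobolev constant as $2d\,s_d$, so that $s_d=\frac\pi2(d-2)(\Gamma(d/2)/\Gamma(d))^{2/d}$ \cite{Ta}. We first prove, with no bound on $\nabla w$, that
\begin{align}
\|\nabla u\|_2^2&\ge2d\,s_d\,\bigl(1-\tfrac18\|\nabla w\|_2^2\bigr)_+^2,\label{e1}\\
\|\nabla u\|_2^2&\ge2d\,s_d\,\frac8{\pi^2}\exp\bigl(-\|\nabla w\|_2^2/(2d)\bigr).\label{e2}
\end{align}
By density we may assume that $u$ has finite support.

Let $\tilde u$ be the multilinear interpolant of $u$. Jensen's inequality gives $\|\nabla\tilde u\|_{L^2}\le\|\nabla u\|_2$. The means of $\tilde u$ over unit cells are $Mu$, where $M=\prod_i(1+\frac18\Delta_i)$ and $\Delta_i$ is the second difference in direction $i$. The matrix $M$ is symmetric with nonnegative entries. H\"older's inequality, the inequality $a^{2^*-1}b+ab^{2^*-1}\ge2(ab)^{2^*/2}$ and the Fourier transform give in turn
\[
\|\tilde u\|_{L^{2^*}}\ge\sum u^{2^*-1}Mu\ge\sum wMw\ge1-\tfrac18\|\nabla w\|_2^2 .
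\]
The Euclidean Sobolev inequality for $\tilde u$ yields \eqref{e1}.

For \eqref{e2}, let $k(t)=\cos^2(\pi t/2)\one_{|t|\le1}$ and $\nu_y(x)=\prod_ik(y_i-x_i)$. For each $y\in\R^d$, $\nu_y$ is a product probability measure on $\Z^d$, and $\int\nu_y(x)\,dy=1$. Put $Pf(y)=\sum_x\nu_y(x)f(x)$, and now let $\tilde u=(Pu^2)^{1/2}$. For $a,b\ge0$ and $r(t)=a^2\cos^2\frac{\pi t}2+b^2\sin^2\frac{\pi t}2$, direct integration gives
\begin{equation}\label{ints}
\int_0^1\bigl((\sqrt r)'\bigr)^2=\frac{\pi^2}8(a-b)^2,\qquad
\int_0^1r\log r=(a^2+b^2)\log\frac{a+b}2+\frac{(a-b)^2}2 .
\end{equation}
The first formula and the Cauchy--Schwarz inequality in the transverse variables give
\begin{equation}\label{grad}
\|\nabla\tilde u\|_{L^2}^2\le\frac{\pi^2}8\|\nabla u\|_2^2 .
\end{equation}
Let $f=w^2$ and $\alpha=2^*/2$. Then $Pf$ is a probability density. By Jensen's inequality and the log-sum inequality,
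\begin{align*}
\log\int\tilde u^{2^*}&\ge(\alpha-1)\int Pf\log Pf-\alpha\int Pf\log\frac{Pf}{Pu^2}\\
&\ge(\alpha-1)\int Pf\log Pf-\alpha\sum f\log\frac f{u^2}=-(\alpha-1)\delta,
\end{align*}
where $\delta=\sum f\log f-\int Pf\log Pf=\int\operatorname{Ent}_{\nu_y}(f)\,dy$. Subadditivity of entropy for product measures \cite[Theorem 4.10]{BLM} and \eqref{ints} give $\delta\le\sum_{\text{edges}}e(w(x),w(x'))$, where
\[
e(a,b)=a^2\log a+b^2\log b-(a^2+b^2)\log\frac{a+b}2-\frac{(a-b)^2}2 .
\]
This function is homogeneous of degree two, and
\[
e(1+t,1-t)=(1+t)^2\log(1+t)+(1-t)^2\log(1-t)-2t^2 .
\]
The right side is $t^2+O(t^4)$ and has negative third derivative on $(0,1)$, so it is at most $t^2$. Hence $e(a,b)\le\frac14(a-b)^2$ and $\delta\le\frac14\|\nabla w\|_2^2$. Since $(\alpha-1)/\alpha=2/d$, we get $\|\tilde u\|_{L^{2^*}}^2\ge\exp(-\|\nabla w\|_2^2/(2d))$. With \eqref{grad} this proves \eqref{e2}.

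Let $g_d=2d\,G(0)$, the expected number of visits of simple random walk to its starting point. Then $g_d\ge1+\frac1{2d}$, and $g_3>1.51$, $g_4>1.23$ \cite[\S5.9]{Fi}. Testing with $G$ gives $S_{2^*}\le1/G(0)=2d/g_d$.

We have $s_3>0.912$ and $s_4>1.28$. Stirling's formula gives $s_d\ge\frac{\pi e}4(1-\frac2d)2^{1/d}$, and this bound increases with $d$. So $s_5>1.47$, and $s_d>1.59$ for $d\ge6$. Use \eqref{e1} for $d=3$ and \eqref{e2} for $d\ge4$. Under the hypothesis on $w$, the ratio $g_d\|\nabla u\|_2^2/(2d)$ is at least
\[
\begin{array}{llll}
1.51\cdot0.912\cdot(55/64)^2&(d=3),\qquad&1.23\cdot1.28\cdot0.81\cdot0.818&(d=4),\\
1.1\cdot1.47\cdot0.81\cdot0.81&(d=5),&1.59\cdot0.81\cdot0.778&(d\ge6).
\end{array}
\]
Each of these numbers exceeds $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Suppose that equality holds, say with $i=1$ and $k=0$. We use the usual reflection argument for minimizers. Reflect each half of $U$ across $x_1=\frac12$. The two resulting functions have the same $\ell^q$ norm as $U$, and their Dirichlet energies sum to at most $2\|\nabla U\|_2^2$. So both are extremals, and we may assume that $U$ is symmetric about $x_1=\frac12$.

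Let $\alpha=d/(d-2)$ and $w=U^\alpha$. Set $\phi=w$ for $x_1\le0$ and $\phi=-w$ for $x_1\ge1$. Then $\sum U^p\phi=0$, so the second variation gives $p\sum U^{p-1}\phi^2\le\|\nabla\phi\|_2^2$. By symmetry,
\[
\|\nabla\phi\|_2^2=\|\nabla w\|_2^2+4\sum_{x_1=0}w^2\le\|\nabla w\|_2^2+2\|w\|_2^2 .
\]
Test \eqref{LE} with $U^{2\alpha-1}$ and use $(a-b)(a^{2\alpha-1}-b^{2\alpha-1})\ge\frac{2\alpha-1}{\alpha^2}(a^\alpha-b^\alpha)^2$. Since $p\ge\frac{d+2}{d-2}$, this gives
\[
p\sum U^{p-1}w^2\ge\frac{(d+2)^2}{d^2}\|\nabla w\|_2^2 .
\]
Therefore $\|\nabla w\|_2^2\le\frac{d^2}{2(d+1)}\|w\|_2^2$. Lemma \ref{rough} now yields $\|\nabla U\|_2^2>S_{2^*}\|U\|_{2^*}^2\ge S_q\|U\|_q^2$, a contradiction.

(ii) Let $U_n\in\K_0$. No subsequence has $\|U_n\|_\infty\to0$. For $q>2^*$ this follows by interpolation. For $q=2^*$ it follows from Lemma \ref{rough}, because $\|\nabla U_n^{2^*/2}\|_2\le C\|U_n\|_\infty^{2^*/2-1}$.

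Hence suitable translates converge weakly, along a subsequence, to a positive solution $U$. Testing its equation gives $\|\nabla U\|_2^2\ge S_q^{q/(q-2)}$, so the convergence is strong and $U$ is an extremal. By (i) the translations are eventually constant. Thus $\K_0$ is compact in $D^{1,2}$.

For $U\in\K_0$ and a cube $Q$, put $V=\one_{Q^c}U^{p-1}$ and $T\phi=G*(V\phi)$. Then $U=G*(\one_QU^p)+TU$, and $\|V\|_{d/2}\to0$ uniformly on $\K_0$ as $Q\uparrow\Z^d$. By the Hardy--Littlewood--Sobolev inequality, $\|T\|_{\ell^s\to\ell^s}\le C_s\|V\|_{d/2}$ for $\frac d{d-2}<s<\infty$. The Neumann series shows that $\K_0$ is bounded in each such $\ell^s$.

By interpolation, $\|V\|_t\to0$ uniformly for some $t\in(1,d/2)$. The inequality
\[
\jp{x-x'}^{2-d}\jp{x'}^{2-d}\le C\jp x^{2-d}\bigl(\jp{x-x'}^{2-d}+\jp{x'}^{2-d}\bigr)
\]
and H\"older's inequality give $\|T\|_{Y\to Y}\le C\|V\|_t$. So $\K_0$ is bounded in $Y$. Finally, $U=G*U^p$ and $p(d-2)>d$, so pointwise convergence in $\K_0$ implies convergence in $Y$.
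\end{proof}

\section{Pinned sets and regular supersolutions}\label{s3}

From now on $p>d/(d-2)$, and we fix $\tau\in(2,d)$ with $\tau\le(p-1)(d-2)$. Recall that convolution with $G$ or $G_0$ maps $\jp x^{-a}$ to $O(\jp x^{2-a})$ if $2<a<d$, and to $O(\jp x^{2-d})$ if $a>d$.

\subsection{Pinned sets}
Let $Q\subset\Z^d$ be a finite cube centered at $0$. Put $\Sigma=\{\omega\in(0,\infty)^Q:\sum\omega^{q/p}=1\}$ and $\omega\cdot u=\sum_Q\omega u$. For $\omega\in\Sigma$, extended by zero, define
\[
N_\omega(u)=\one_{Q^c}u_+^p+(\omega\cdot u)_+^p\,\omega,\qquad
J_\omega(u)=\frac12\|\nabla u\|_2^2-\frac1q\sum_{Q^c}u_+^q-\frac1q(\omega\cdot u)_+^q .
\]
For $u>0$, H\"older's inequality gives $(\omega\cdot u)^q\le\sum_Qu^q$. Equality holds exactly when $\omega$ is proportional to $u^p|_Q$. This is equivalent to
\begin{equation}\label{crit}
\dot\omega\cdot u=0\quad\text{for all }\dot\omega\text{ tangent to }\Sigma\text{ at }\omega,
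\end{equation}
and it implies $N_\omega(u)=u^p$.

For $\theta=(\omega,U)\in\Sigma\times Y$ let $T_\theta\phi=G*(N_\omega'(U)\phi)$. On both $Y$ and $\ell^\infty$, this operator is a norm limit of operators of finite rank. By iteration, its bounded fixed points lie in $Y$. Let $\M$ be the set of $\theta$ such that
\[
U>0,\qquad U=G*N_\omega(U),\qquad I-T_\theta\text{ is injective on }Y .
\]
For $\theta\in\M$ the operator $I-T_\theta$ is invertible on $Y$ and on $\ell^\infty$. By the implicit function theorem, $\M$ is a $C^1$ manifold with $\omega$ as a local coordinate. On $\M$ we define the energy, the charge and the response to a constant background by
\[
\Phi(\theta)=J_\omega(U),\qquad m(\theta)=\sum N_\omega(U)>0,\qquad z_\theta=(I-T_\theta)^{-1}1 .
\]
Let dots denote derivatives along a curve in $\M$, and set $A(u)=(\omega\cdot u)^p\,\dot\omega\cdot u$. Then
\begin{equation}\label{der}
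\dot\Phi=-A(U),\qquad \dot m=A'(U)z_\theta .
\end{equation}
The first identity holds because $U$ is a critical point of $J_\omega$. For the second, $\sigma=N_\omega(U)$ satisfies
\[
\dot\sigma-N_\omega'(U)(G*\dot\sigma)=\partial_\omega N_\omega(U)\dot\omega .
\]
Multiply by $z_\theta$ and sum. Since $N'_\omega(U)$ is symmetric and $z_\theta-T_\theta z_\theta=1$, the left side gives $\dot m$. The right side gives $A'(U)z_\theta$.

We call a nonempty compact set $\K\subset\M$ \emph{pinned} if $\Phi$ equals a constant $c$ on $\K$ and $\Phi>c$ on the rest of a neighborhood of $\K$.

\begin{lemma}\label{pinned}
There is $q_d\in(2+\frac2{d-2},2^*)$ such that for every $q>q_d$ a pinned set exists for some $Q$.
\end{lemma}

\begin{proof}
Let $q\ge2^*$. By Theorem \ref{th3} and the H\"older and Sobolev inequalities, we can choose $Q$ with
\[
p\sum_{Q^c}U^{p-1}\phi^2\le\tfrac12\|\nabla\phi\|_2^2\qquad\text{for all }U\in\K_0,\ \phi\in D^{1,2}.
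\]
For $U\in\K_0$ let $\omega_U\in\Sigma$ be proportional to $U^p|_Q$. The Hessian $\mathcal B$ of $J_{\omega_U}$ at $U$ is positive definite on $\{\omega_U\cdot\phi=0\}$, and $\mathcal B(U,U)<0$.

Suppose that $\phi\in Y$ is a fixed point of $T_{(\omega_U,U)}$. Then $\phi\in D^{1,2}$ and $\mathcal B(\phi,\cdot)=0$. Write $\phi=\phi_0+tU$ with $\omega_U\cdot\phi_0=0$. Then $\mathcal B(\phi_0,\phi_0)=t^2\mathcal B(U,U)$, which forces $\phi=0$. So $\K=\{(\omega_U,U):U\in\K_0\}$ is a compact subset of $\M$.

For any $(\omega,U)\in\M$ we have
\[
\|\nabla U\|_2^2=\sum_{Q^c}U^q+(\omega\cdot U)^q\le\|U\|_q^q\le S_q^{-q/2}\|\nabla U\|_2^q .
\]
Hence $\Phi=(\frac12-\frac1q)\|\nabla U\|_2^2\ge(\frac12-\frac1q)S_q^{q/(q-2)}$, with equality only if $U$ is an extremal and $\omega=\omega_U$. By Theorem \ref{th3}(i), extremals near $\K_0$ belong to $\K_0$. So $\K$ is pinned.

Now take $q=2^*$ and a relatively compact open set $\mathcal O\supset\K$ in $\M$ with $\Phi>c$ on $\partial\mathcal O$. Identify the manifolds $\Sigma$ for different $q$ by radial projection. For $q$ near $2^*$, the implicit function theorem in $Y$ deforms a neighborhood of $\overline{\mathcal O}$ into an open subset of the manifold $\M$ for the exponent $q$. The energies converge uniformly on $\overline{\mathcal O}$ as $q\to2^*$. So for $q$ close to $2^*$ the minimum points of the energy on $\overline{\mathcal O}$ lie in $\mathcal O$, and they form a pinned set.
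\end{proof}

\subsection{Regular supersolutions}
We call a positive function $v\in X$ \emph{regular} if $v=G_0(v^p+\mu)$ with $0\le\mu\in C_c(\R^d)$, $\mu\ne0$, and if $I-pG_0v^{p-1}$ is invertible on $X$. Such a $v$ is continuous, and $v\ge c\jp y^{2-d}$ for some $c>0$. By the contraction principle in $X$, every sufficiently small $\mu$ of this kind gives a small regular $v$, which is even if $\mu$ is even.

\begin{lemma}\label{dense}
Every supersolution is a limit in $L^p_{\rm loc}$ of regular ones.
\end{lemma}

\begin{proof}
The case $v=0$ was just treated. Otherwise, by mollification and Jensen's inequality, we may assume that $v$ is smooth and positive.

The function $\Psi(a,b)=(a^{1-p}+b^{1-p})^{-1/(p-1)}$ is concave and increasing, and $\partial_a\Psi=(\Psi/a)^p$. Let $H=t(1+|y|^2)^{(2-d)/2}$, which is superharmonic. Then $v_1=\Psi(v,H)$ satisfies
\[
-\Delta v_1\ge\partial_a\Psi\cdot(-\Delta v)\ge v_1^p .
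\]
Moreover $v_1\le H$, and $v_1\to v$ locally uniformly as $t\to\infty$. By the Riesz representation, $v_1=G_0(v_1^p+\mu_1)$ with $\mu_1\ge0$ smooth.

Let $v_2=tG_0(v_1^p+\chi\mu_1)$, where now $0<t<1$ and $0\le\chi\le1$ is a compactly supported cutoff. Then $v_2\to v_1$ locally uniformly as $\chi\uparrow1$ and $t\uparrow1$. Since $v_2\le tv_1$, we have $v_2=G_0(v_2^p+\mu_2)$ with $0<\mu_2\le C\jp y^{-p(d-2)}$.

The operator $pG_0v_2^{p-1}$ is compact on $X$, and it is $t^{p-1}$ times an operator independent of $t$. So $I-pG_0v_2^{p-1}$ is invertible for all but countably many $t$. Finally, cutting off $\mu_2$ outside a large ball changes $G_0\mu_2$ by an arbitrarily small amount in $X$. The implicit function theorem then gives regular functions converging to $v_2$ in $X$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s4}

We identify a function on $\Z^d$ with a step function on $\eps$-cells. Conversely, for $\psi\in X$, the symbol $\psi(x)$ denotes the mean of $\psi$ over the $\eps$-cell of $x$. Let $G_\eps g=\eps^2G*g$, with $g$ replaced by its cell means. By the asymptotics of $G$, the integral kernels satisfy
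\begin{equation}\label{ker}
|G_\eps(y,y')-G_0(y-y')|\le C\eps^{1/2}|y-y'|^{3/2-d}.
\end{equation}
Hence the map $\psi\mapsto G_\eps(\psi_+^p)$ converges to $\psi\mapsto G_0(\psi_+^p)$ in $C^1$, uniformly on bounded subsets of $X$.

\begin{proposition}\label{glue}
Suppose that a pinned set exists. Let $v$ be regular and let $\gamma>0$ be small. For all small $\eps$ there is a positive solution $u_\eps\in D^{1,2}$ of \eqref{LE} such that $\|\nabla u_\eps\|_2\to\infty$ and
\[
\limsup_{\eps\to0}\|R_\eps u_\eps-v\|_{L^s(\R^d)}\le C(v,s)\,\gamma\qquad\text{for }\tfrac d{d-2}<s<p .
\]
\end{proposition}

\begin{proof}
Let $\K$ be pinned at the level $c$. Put $m^*=\max_\K m$ and $\K^*=\K\cap\{m=m^*\}$. Cover $\K^*$ by the interiors of finitely many closed coordinate balls centered at points of $\K^*$. We take the balls so small that on their union $\N$ we have $|m-m^*|\le\gamma$ and $\Phi\ge c$, with $\Phi=c$ only on $\K$.

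\smallskip\noindent\emph{Step 1: the configuration.} Set
\[
h=\eps^{2/(p-1)},\qquad \rho=h^{-1/(d-2)}\log(1/h),\qquad L=h^{-p/d}.
\]
These are the height of the background, the radius of a bump, and the distance between bumps. Since $p>d/(d-2)$ and $\tau>2$,
\begin{equation}\label{scales}
\eps L\to0,\qquad h^p\rho^d=(\rho/L)^d\to0,\qquad \rho^{2-d}/h\to0,\qquad h\rho^{d-\tau}\to0 .
\end{equation}
In particular $h^{p-1}\rho^2=(\eps\rho)^2\to0$.

Let $\mu$ be the source of $v$. Divide $\R^d$ into cubes $E$ of side $(\eps L)^{1/2}$. In each of them choose $\lfloor(\eps L)^{-d}\int_E\mu/m^*\rfloor$ points $\eps x_j$ with $x_j\in\lceil c_0L\rceil\Z^d$. This is possible if $c_0>0$ is a small constant. We obtain $n\asymp(\eps L)^{-d}$ points, with mutual distances $|x_i-x_j|\ge c_0L$, such that $m^*(\eps L)^d\sum_j\delta_{\eps x_j}\rightharpoonup\mu$. Let
\[
D_j=\{x:|x-x_j|\le\rho\},\qquad O=\Z^d\setminus\bigcup_jD_j,\qquad
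\Lambda_j(x)=h^{-1}\one_{D_j^c}(x)G_0(x-x_j).
\]
Then
\begin{equation}\label{hom}
\max_j\|\Lambda_j\|_X\le C\rho^{2-d}/h\to0,\qquad m^*\sum_j\Lambda_j\to G_0\mu\quad\text{in }X .
\end{equation}
Indeed, $h^{-1}G_0(x-x_j)=(\eps L)^dG_0(\eps x-\eps x_j)$. By separation, the points with $|\eps x-\eps x_j|\le t$ contribute at most $C(t^2+\rho^{2-d}/h)$ to the sum at $x$. For the other points the kernels $\jp y^{d-2}G_0(y-\cdot)$ are bounded and equicontinuous, so weak convergence applies uniformly in $y$.

Fix $\bt=(\theta_1,\dots,\theta_n)\in\N^n$, and let $\omega_j$, $U_j$, $N_j$, $z_j$ be the objects of Section \ref{s3} for $\theta_j$, translated to $x_j$. Let $N_\bt(u)$ equal $N_j(u)$ on $x_j+Q$ and $u_+^p$ elsewhere, and let $J_\bt$ be the corresponding functional. To solve $u=G*N_\bt(u)$, we seek $\psi\in X$ and $u_j:D_j\to\R$ with
\begin{align}
u_j&=h\psi+G*\sigma_j\quad\text{on }D_j,\qquad\text{where }\sigma_j=\one_{D_j}N_j(u_j),\label{in}\\
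\psi&=G_\eps(\one_O\psi_+^p)+h^{-1}\sum_j\one_{D_j^c}\,G*\sigma_j .\label{out}
\end{align}
Such a $\psi$ is a step function. Since $h\eps^2=h^p$, the function $u$ equal to $u_j$ on $D_j$ and to $h\psi$ on $O$ solves $u=G*N_\bt(u)$. Below, all $o(1)$ terms are uniform in $j$, in $\bt$, and in $\psi$ with $\|\psi-v\|_X\le1$.

\smallskip\noindent\emph{Step 2: the inner equations.} Translate $x_j$ to $0$, drop the index, and write $u_j=U+hb$. Equation \eqref{in} becomes $b=\psi+\one_DT_\theta\one_Db+r(b)$ on $D$, where
\[
r(b)=h^{-1}G*\Bigl(\one_D\bigl[N(U+hb)-N(U)-hN'(U)b\bigr]-\one_{D^c}U^p\Bigr).
\]
For bounded $b$, the difference $N'(U+hb)-N'(U)$ is $O(\jp x^{-\tau}+h^{p-1})$ and tends to zero on finite sets. Also $h^{p-1}\rho^2\to0$ and $G*(\one_{D^c}U^p)=O(\rho^{2-d})=o(h)$. So $r$ tends to zero in $C^1$ on bounded subsets of $\ell^\infty(D)$. Moreover, $\|T_\theta-\one_DT_\theta\one_D\|_{\ell^\infty\to\ell^\infty}\le C\rho^{2-\tau}$.

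The contraction principle gives a solution $b=b_j(\psi,\theta_j)$, unique in a large fixed ball, with
\begin{equation}\label{b}
b_j=(I-\one_DT_{\theta_j}\one_D)^{-1}\psi+o(1),\qquad \|b_j\|_\infty+\|\partial_\psi b_j\|\le C .
\end{equation}
Both $\sigma_j-\one_{D}N(U)$ and $\partial_\psi\sigma_j$ are then $O\bigl(h\jp x^{-\tau}+h^p\bigr)$ on $D$. Outside $D$ their potentials are at most $C(h\rho^{d-\tau}+h^p\rho^d)|x|^{2-d}$. Since $N(U)=O(\jp x^{-p(d-2)})$ has total mass $m(\theta_j)$, we conclude from \eqref{scales} that
\begin{equation}\label{far}
h^{-1}\one_{D_j^c}G*\sigma_j=(m(\theta_j)+o(1))\Lambda_j,\qquad
\bigl|\partial_\psi\bigl(h^{-1}\one_{D_j^c}G*\sigma_j\bigr)\bigr|\le o(1)\Lambda_j .
\end{equation}

\smallskip\noindent\emph{Step 3: the outer equation.} We have $G_\eps\one_{D_j}\le C(\eps\rho)^2\one_{D_j}+Ch^p\rho^d\Lambda_j$. Hence $G_\eps\one_{O^c}\to0$ in $X$. By \eqref{ker}, \eqref{hom} and \eqref{far}, equation \eqref{out} takes the form
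\begin{equation}\label{out2}
\psi=G_0(\psi_+^p)+\sum_jm(\theta_j)\Lambda_j+\mathcal R(\psi,\bt),\qquad
\|\mathcal R\|_X+\|\partial_\psi\mathcal R\|=o(1).
\end{equation}
The middle term is within $C\gamma+o(1)$ of $G_0\mu$ in $X$. Since $v$ is regular, the contraction principle gives a unique solution $\psi$ in a fixed small ball around $v$, and
\begin{equation}\label{close}
\|\psi-v\|_X\le C(v)\gamma+o(1).
\end{equation}
The resulting function $u=G*N_\bt(u)$ is positive and lies in $Y\cap D^{1,2}$. For fixed $\eps$, the implicit function theorem shows that it is $C^1$ in $\bt$, with values in $Y\cap D^{1,2}$.

We need two further facts. First, changing $\theta_j$ alone changes the right side of \eqref{out2} by $o(1)$ in $X$, by \eqref{hom}. So it changes $\psi$ by $o(1)$.

Second, the oscillation of $\psi$ on $D_j$ is $o(1)$. Indeed, $G_0(\psi_+^p)$ is uniformly Lipschitz and $\eps\rho\to0$. Also $\Lambda_j=0$ on $D_j$, and each $\Lambda_i$ with $i\neq j$ varies there by a factor $1+O(\rho/L)$.

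Thus, once the $\theta_i$ with $i\ne j$ are fixed, there is a number $\beta_j$ such that $\psi=\beta_j+o(1)$ on $D_j$ for all $\theta_j\in\N$. By \eqref{close}, $C^{-1}\le\beta_j\le C$. From \eqref{b} we get
\begin{equation}\label{core}
u=U_j+h\beta_jz_j+o(h)\quad\text{on }x_j+Q .
\end{equation}

\smallskip\noindent\emph{Step 4: choice of the parameters.} Let $F(\bt)=J_\bt(u)$. Since $u$ is a critical point of $J_\bt$, varying $\theta_j$ gives $\dot F=-(\omega_j\cdot u)^p\,\dot\omega_j\cdot u$. By \eqref{der} and \eqref{core},
\begin{equation}\label{dF}
d_{\theta_j}F=d\Phi(\theta_j)-h\beta_j\,dm(\theta_j)+o(h).
\end{equation}
Let $\bt$ minimize $F$ on the compact set $\N^n$, and suppose that $\theta_j\in\partial\N$. Join $\theta_j$ by a segment to the center $\theta^*\in\K^*$ of a coordinate ball containing it. Integrating \eqref{dF} and using minimality, we obtain
\begin{equation}\label{sel}
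0\ge\Phi(\theta_j)-c+h\beta_j\bigl(m^*-m(\theta_j)\bigr)+o(h).
\end{equation}
The compact set $\partial\N$ misses $\K^*$. So there is $\eta>0$, independent of $\eps$, such that every point of $\partial\N$ satisfies $\Phi\ge c+\eta$ or $m\le m^*-\eta$. Since also $\Phi\ge c$ on $\N$, inequality \eqref{sel} fails for small $h$.

Hence every $\theta_j$ is an interior point and $dF=0$. So \eqref{crit} holds on each $x_j+Q$. Therefore $N_\bt(u)=u^p$, and $u_\eps=u$ solves \eqref{LE}.

\smallskip\noindent\emph{Step 5: convergence.} We have $R_\eps u-\psi=0$ on $O$, and $R_\eps u-\psi=U_j/h+O(1)$ on $D_j$. Since $n\eps^d\le Ch^p$, for $\frac d{d-2}<s<p$ we get
\[
\|R_\eps u-\psi\|_{L^s}^s\le Ch^p(h^{-s}+\rho^d)\to0 .
\]
With \eqref{close} and $X\subset L^s$, this gives the stated bound. Finally, $\|\nabla u\|_2^2=\sum u^q\ge n/C\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
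Take $q_d$ from Lemma \ref{pinned}. Clearly (c) implies (b).

Assume (b), and let $0\le\zeta\in C_c^\infty(\R^d)$. Test \eqref{LE} with $\zeta(\eps_n\,\cdot)$ and sum by parts. The linear term converges, and Fatou's lemma gives $\int v^p\zeta\le-\int v\Delta\zeta$. This is (a).

Assume (a). Choose regular $v_k\to v$ in $L^p_{\rm loc}$ by Lemma \ref{dense}, and exponents $s_k\uparrow p$. By Proposition \ref{glue} there are $\eps_k\downarrow0$ such that, for each $\eps\le\eps_k$, some positive solution $u\in D^{1,2}$ satisfies $\|R_\eps u-v_k\|_{L^{s_k}}\le1/k$ and $\|\nabla u\|_2\ge k$. Using this solution for $\eps\in(\eps_{k+1},\eps_k]$ proves (c).
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s5}

Let $q=2^*$. Fix an even regular $v$ whose source $\mu$ is supported in two small opposite balls away from the origin. We repeat the construction of Section \ref{s4} in the class of even functions. The points come in pairs $\pm x_j$, and the pair $(\omega,U)$ used at $-x_j$ is the reflection of the one used at $x_j$. We add one inner region $D_0=\{|x|\le\rho_0\}$ and remove it from $O$, where
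\[
\kappa=h^{2/(d+2)},\qquad \rho_0=\kappa^{-d/(d-2)}\log(1/h).
\]
Since $\eps=\kappa^{(d+2)/(d-2)}$, we have $\eps\rho_0\to0$. So $D_0$ is disjoint from the other regions. On $D_0$ we impose \eqref{in} with $\sigma_0=\one_{D_0}(u_0)_+^p$, and we add the term $j=0$ to \eqref{out}.

Let $B_\lambda(y)=\lambda^{-(d-2)/2}B(y/\lambda)$ and $Z_\lambda=\partial_\lambda B_\lambda$. We look for
\begin{equation}\label{ans}
u_0(x)=\kappa^{(d-2)/2}\bigl(B_\lambda(\kappa x)+\kappa^2b(\kappa x)\bigr),
\end{equation}
with $b$ in the space $L^\infty_e$ of bounded even functions on $\R^d$. Define three step functions on $\kappa$-cells. The function $\bar B_\lambda$ has the values $B_\lambda(\kappa x)$, and $\chi$ is the indicator of $D_0$. The function $\tilde\psi$ equals $\psi(x)$ for $x\in D_0$ and $v(0)$ otherwise. Because $h=\kappa^{(d-2)/2}\kappa^2$, the inner equation on $D_0$ follows from
\begin{equation}\label{H}
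\mathcal H_\eps(b,\lambda):=b-\kappa^{-2}\bigl[G_\kappa\bigl(\chi(\bar B_\lambda+\kappa^2b)_+^p\bigr)-\bar B_\lambda\bigr]=\tilde\psi .
\end{equation}
Any solution $b$ of \eqref{H} is a step function.

\begin{lemma}\label{bub}
There is $\eta>0$ such that, for small $\eps$ and even $\psi$ with $\|\psi-v\|_X\le\eta$, equation \eqref{H} has a solution $(b,\lambda)$ that is $C^1$ in $\psi$. The quantities $\|b\|_\infty$, $\lambda$, $1/\lambda$ and $\|\partial_\psi(b,\lambda)\|$ are bounded independently of $\eps$.
\end{lemma}

\begin{proof}
Let $e_\lambda=\frac1{12}G_0\bigl(\sum_i\partial_i^4B_\lambda\bigr)$. We claim that $\mathcal H_\eps$ converges to
\[
\mathcal H_0(b,\lambda)=b-pG_0(B_\lambda^{p-1}b)-e_\lambda
\]
in $C^1$, uniformly for $b$ in bounded sets and $\lambda$ in compact subsets of $(0,\infty)$. Write $b-\mathcal H_\eps$ as
\[
\kappa^{-2}\bigl(G_\kappa\bar B_\lambda^p-\bar B_\lambda\bigr)-\kappa^{-2}G_\kappa\bigl((1-\chi)\bar B_\lambda^p\bigr)
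+G_\kappa\Bigl(\chi\,\frac{(\bar B_\lambda+\kappa^2b)_+^p-\bar B_\lambda^p}{\kappa^2}\Bigr).
\]

By Taylor's formula, the finite difference Laplacian of $B_\lambda$ with mesh $\kappa$ is
\[
-B_\lambda^p+\frac{\kappa^2}{12}\sum_i\partial_i^4B_\lambda+O(\kappa^4\jp y^{-d-4}),
\]
and this expansion may be differentiated in $\lambda$. By \eqref{ker}, the first term therefore tends to $e_\lambda$, together with its $\lambda$-derivative.

Since $|Z_\lambda|\le CB_\lambda$, the second term and its $\lambda$-derivative are $O(\kappa^{-2}(\kappa\rho_0)^{-d})=o(1)$.

In the third term, the argument of $G_\kappa$ and its first derivatives in $(b,\lambda)$ are $O\bigl(\chi(\jp y^{-4}+\kappa^{2(p-1)})\bigr)$. They converge uniformly on compact sets to $pB_\lambda^{p-1}b$ and its derivatives. As $\kappa^{2(p-1)}(\kappa\rho_0)^2=(\eps\rho_0)^2\to0$, the claim follows from \eqref{ker}.

The operator $pG_0B_\lambda^{p-1}$ is compact on $L^\infty_e$. By iteration its fixed points lie in $X$, and hence in $D^{1,2}(\R^d)$. In that space the kernel of $-\Delta-pB_\lambda^{p-1}$ is spanned by $Z_\lambda$ and the odd functions $\partial_iB_\lambda$ \cite{BE}. So on $L^\infty_e$ the operator $I-pG_0B_\lambda^{p-1}$ has kernel $\R Z_\lambda$. Its range is the annihilator of $\zeta_\lambda=pB_\lambda^{p-1}Z_\lambda\in L^1$.

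Using $G_0\zeta_\lambda=Z_\lambda$ and integrating by parts, we find for every $b$ that
\begin{equation}\label{red}
\int\zeta_\lambda\bigl(\mathcal H_0(b,\lambda)-v(0)\bigr)=-f'(\lambda),\qquad
f(\lambda)=\frac1{24\lambda^2}\sum_i\int(\partial_i^2B)^2+v(0)\lambda^{(d-2)/2}\int B^p .
\end{equation}
As $v(0)>0$, the function $f$ has a unique critical point $\lambda_*$, and $f''(\lambda_*)>0$. So $\mathcal H_0(b_*,\lambda_*)=v(0)$ for a unique $b_*$ in $W=\{b\in L^\infty_e:\int\zeta_{\lambda_*}b=0\}$.

Differentiating \eqref{red} at this point gives $\int\zeta_{\lambda_*}\partial_\lambda\mathcal H_0=-f''(\lambda_*)\ne0$. Hence $d\mathcal H_0(b_*,\lambda_*):W\times\R\to L^\infty_e$ is an isomorphism. Since $\|\tilde\psi-v(0)\|_\infty\le\|\psi-v\|_X+o(1)$, the contraction principle proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{bub}, both $\sigma_0$ and $\partial_\psi\sigma_0$ are $O(\kappa^{(d+2)/2}\jp{\kappa x}^{-d-2}+h^p)$ on $D_0$. Outside $D_0$ their potentials are at most $C(\kappa^{-(d-2)/2}+h^p\rho_0^d)|x|^{2-d}$. So the new term in \eqref{out} and its $\psi$-derivative have norm at most
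\[
Ch^{-1}\rho_0^{2-d}\bigl(\kappa^{-(d-2)/2}+h^p\rho_0^d\bigr)=C\bigl(\log^{2-d}(1/h)+(\eps\rho_0)^2\bigr)\to0 .
\]
Also $\|G_\eps\one_{D_0}\|_X\le C(\eps\rho_0)^2\to0$. Thus the outer equation still has the form \eqref{out2}, now on the ball $\|\psi-v\|_X\le\eta$. For small $\gamma$, Step 3 of Section \ref{s4} applies and gives $u=G*N_\bt(u)$ on all of $\Z^d$.

In Step 4 we vary the two members of a pair together, which multiplies the right side of \eqref{dF} by $2$. We obtain a positive solution $u\in D^{1,2}$ of \eqref{LE} that equals \eqref{ans} on $D_0$. With $\delta=\kappa/\lambda$, this reads
\[
\delta^{-(d-2)/2}u(x)=B(\delta x)+O(\delta^2)\qquad\text{on }D_0 .
\]
For small $\eps$, the set $D_0$ contains $\{|\delta x|\le\delta^{-2/(d-2)}\}$. As $\eps\to0$ we have $\delta\to0$, and these values of $\delta$ provide the numbers $\eps_n$ of the theorem.
\end{proof}

\section{Further remarks and open problems}\label{s6}

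The exponent $q_d$ comes from a perturbation argument and is not explicit. We do not determine the set of $q$ for which \eqref{LE} has a positive solution. It is natural to ask whether Theorem \ref{th1} holds throughout the interior of that set. The proof above applies whenever a pinned set exists.

The solutions of Theorem \ref{th2} have finite energies, but these tend to infinity. We do not know in which dimensions local convergence to the bubble can occur with bounded energy. We also do not know whether $\K_0$ is a single point.

\begin{thebibliography}{99}
\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.
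\bibitem{CM} D. Cioranescu, F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.
\bibitem{CR} V. Coti Zelati, P. H. Rabinowitz, Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$, Comm. Pure Appl. Math. 45 (1992), 1217--1269.
\bibitem{Do} S. Dovetta, Singular limit of periodic metric grids, Adv. Math. 444 (2024), 109633.
\bibitem{Fi} S. R. Finch, \emph{Mathematical Constants}, Cambridge University Press, 2003.
\bibitem{GN} N. Garay, J. Novoa, Failure of the subcritical Liouville property for the Lane--Emden equation on $\Z^d$, arXiv:2612.03397.
\bibitem{GS} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.
\bibitem{GHS} Q. Gu, X. Huang, Y. Sun, Semi-linear elliptic inequalities on weighted graphs, Calc. Var. Partial Differential Equations 62 (2023), 42.
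\bibitem{Gu} W. Guan, A quantitative Liouville theorem beyond the Serrin exponent for the discrete Lane--Emden equation on $\Z^d$, arXiv:2612.19922.
\bibitem{HJ} Z. He, C. Ji, Singular limit of lattice graphs and its application to critical Lane--Emden equations on lattice graphs, arXiv:2606.03150.
\bibitem{HL} B. Hua, R. Li, The existence of extremal functions for discrete Sobolev inequalities on lattice graphs, J. Differential Equations 305 (2021), 224--241.
\bibitem{JS} C. Ji, K. Sheng, Singular limit of normalized mountain-pass solutions to the nonlinear Schr\"odinger equation on lattice graphs and metric grids, arXiv:2612.28919.
\bibitem{LL} G. F. Lawler, V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{LWX} Y. Y. Li, J. Wei, H. Xu, Multi-bump solutions of $-\Delta u=K(x)u^{(n+2)/(n-2)}$ on lattices in $\R^n$, arXiv:1305.4698.
\bibitem{Se} \'E. S\'er\'e, Existence of infinitely many homoclinic orbits in Hamiltonian systems, Math. Z. 209 (1992), 27--42.
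\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. 110 (1976), 353--372.
\end{thebibliography}

\end{document}
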